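\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\bZ{\mathbb Z}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\cT{\mathcal T}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{A zero-free tube for the Theta function and the Topological Charge
of finite-gap Sine-Gordon Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the formula for the density of topological charge of
real finite-gap sine-Gordon solutions. One application of Cauchy's formula shows
that the $\theta$-function has no zeros on a convex set containing a lift of
every real torus. Its logarithm is periodic there, and the charge is read off
from the transformation rule for $\theta$. The spectral curve is not deformed,
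and the motion of the divisor is not used.
\end{abstract}
\maketitle

\section{Introduction}

The sine-Gordon equation (SG)
\begin{equation}
u_{tt}-u_{xx}+\sin u=0
\end{equation}
has a family of finite-gap solutions, each determined by a hyperelliptic curve
and a divisor on it. Their expression through $\theta$-functions goes back to
Kozel and Kotlyarov \cite{KK}. Cherednik \cite{Cher} determined which divisors
give real solutions and proved that these solutions are smooth. If the curve has
$2m$ negative branch points, such divisors fill $2^m$ real tori in the Jacobian.
The tori were described by Dubrovin and Natanzon \cite{DN} and by Ercolani and
Forest \cite{EF}.

For a real solution $e^{iu}$ is quasiperiodic, while $u$ may grow linearly. The
rate of growth is the {\bf density of topological charge}
\begin{equation}
\label{density}
\bar n=\lim_{T\to\infty}\frac{u(x+T,t)-u(x,t)}{2\pi T}.
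\end{equation}
Dubrovin and Novikov \cite{DubNov} proposed a formula for $\bar n$, with an
argument valid for nearly degenerate curves (see \cite{Nov}). We know of two
complete proofs. Grinevich and Novikov \cite{GN}, \cite{GN2} parametrize the
divisors by real polynomials, find where their points can cross the negative
axis, and follow these points along the basic cycles of a torus by inverting the
Abel map. Grinevich and Kaipa \cite{GK}, answering a question of Novikov, start
from the $\theta$-functional formula and obtain $\bar n$ in terms of the position
of the torus in the Jacobian. They deform the curve to a nodal one, use
Cherednik's theorem to keep the charges constant, find the limit of the Riemann
matrix, and finish with calculations on the components.

Here we prove the theorem of \cite{GK} on the given curve, by one argument for
all genera and all $m$. In genus one, the calculation in \cite{GK} rests on the
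absence of zeros of $\theta$ in a strip. We show that the strip has an analogue
in every genus, a convex {\bf zero-free tube} (Lemma~\ref{tube}). An even periodic
function without zeros on this tube has a periodic logarithm, so the whole charge
comes from the exponential factor in the transformation rule for $\theta$. The
smoothness of real solutions is obtained at the same time. Sections~\ref{complex}
and~\ref{real} set up the notation and the standard facts needed to state the
theorem; the proof occupies Sections~\ref{sec_tube} and~\ref{calc}.

The method of Lemma~\ref{tube} is to multiply a function by its Schwarz
reflection and integrate. It is the method of Zhou's vanishing lemma for
Riemann--Hilbert problems \cite{Zhou}, and products of the same kind occur in the
proof that Cherednik's condition implies reality (see \cite[\S2.3]{GN2}). The
non-vanishing of $\theta$ at {\em real} arguments is well known for several
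classes of real curves; see \cite[Ch.~VI]{Fay}, \cite{DIZ}, \cite{BT}. Our
contribution is the non-vanishing on the whole region between the real tori, and
its use for calculating the charge.

\section{Finite-gap Sine-Gordon Solutions}
\label{complex}

We keep the conventions of \cite{GK}. The spectral data consist of a curve
\[
\Gamma:\ \mu^2=\lambda\prod_{i=1}^{2g}(\lambda-E_i),
\]
with distinct nonzero $E_i$, and an effective divisor $D$ of degree $g$ on
$\Gamma\setminus\{0,\infty\}$. Branch points are named by their
$\lambda$-coordinates. Let $a_j,b_j$ be a symplectic basis of cycles,
$a_j\circ b_k=\delta_{jk}$, and let $\omega_1,\dots,\omega_g$ be the holomorphic
differentials with $\int_{a_j}\omega_k=\delta_{jk}$. Put
$B_{jk}=\int_{b_j}\omega_k$. We write $A$ for the Abel map with base point
$\infty$, $K$ for the vector of Riemann constants, $e_j$ for the standard basis
vectors of $\bR^g$, and $\equiv$ for congruence modulo $\bZ^g+B\bZ^g$. Each
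$z\in\bC^g$ is uniquely $\xi+Bv$ with $\xi,v\in\bR^g$; we call the $v_j$ the
{\bf $B$-coordinates} of $z$. The function
$\theta(z)=\sum_{N\in\bZ^g}\exp(\pi iN^tBN+2\pi iN^tz)$ is even, and
\begin{equation}
\label{rule}
\theta(z+N+BM)=\theta(z)\exp(-2\pi iM^tz-\pi iM^tBM),\qquad N,M\in\bZ^g.
\end{equation}

Let $\omega_\infty$, $\omega_0$ be the differentials of the second kind with zero
$a$-periods and with principal parts $d\sqrt\lambda$ at $\infty$ and
$d(1/\sqrt\lambda)$ at $0$ respectively. Denote their vectors of $b$-periods by
$2\pi U$ and $2\pi V$. The finite-gap solution is a continuous function $u$ with
$e^{iu(x,t)}=F(z(x,t))$, where
\begin{equation}
\label{solution}
\begin{split}
F(z)&=C_1\,\frac{\theta(z+A(0))\,\theta(z-A(0))}{\theta^2(z)},\\
z(x,t)&=-A(D)-K+x(V-U)/4-t(U+V)/4.
\end{split}
\end{equation}
The value of the constant $C_1\ne0$ plays no role below. By (\ref{rule}), $F$ is
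periodic with respect to $\bZ^g+B\bZ^g$, and a change of the vector representing
$A(0)$ only changes this constant.

We use three classical facts (\cite{FK}, Sections VI.3, VII.1 and III.9).
\begin{itemize}
\item[(R)] Riemann's theorem: $\theta(z)=0$ if and only if $z\equiv A(D')+K$ for
an effective divisor $D'$ of degree $g-1$.
\item[(K)] The vector $K$ is congruent to the sum of those half-periods $A(E)$,
$E$ a branch point, which are odd. (A half-period $(N+BM)/2$ is odd if $N^tM$ is
odd.)
\item[(A)] Abel's theorem with multipliers: let $\xi,v\in\bR^g$. A divisor of
degree zero has Abel image $\xi+Bv$ if and only if it is the divisor of a
multivalued meromorphic function that is multiplied by $e^{-2\pi iv_j}$ along
$a_j$ and by $e^{2\pi i\xi_j}$ along $b_j$, for every $j$.
\end{itemize}
The function in (A) is $\exp\int(\eta-2\pi i\sum v_j\omega_j)$, where $\eta$ is a
normalized differential of the third kind with the given residue divisor. Its
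multipliers come from Riemann's bilinear relations.

\section{Real Tori and Basic Charges}
\label{real}

For real solutions the branch points satisfy
\[
0>E_1>E_2>\dots>E_{2m},\qquad E_{2j}=\overline{E_{2j-1}}\notin\bR\quad(m<j\le g),
\]
so that $\Gamma$ has the involution $\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$. Its
fixed points form the ovals over $[0,\infty]$ and over the segments
$I_j=[E_{2j},E_{2j-1}]$, $j\le m$. The divisor $D$ must be {\bf admissible}
\cite{Cher}, which means that $D+\tau D-0-\infty$ is a canonical divisor.

We take the basis of cycles that originates in \cite{DubNov} and is drawn in
\cite[Fig.~2]{GK}. Only the following properties of it are needed. Put
$S_j=\{0,E_1,E_2,\dots,E_{2j-1}\}$ and $S_j'=\{E_{2j-1},E_{2j}\}$. For $j\le m$
the projection of $a_j$ goes round the branch points in $S_j$, and $b_j$ is the
oval over $I_j$ (so, up to homology, it goes round $S'_j$). For $j>m$ the cycle
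$a_j$ goes round $S_j'$ and $b_j$ goes round $S_j$. In homology,
\begin{equation}
\label{tau}
\tau a_j=-a_j,\qquad \tau b_j=b_j\quad(j\le m),\qquad \tau b_j=b_j+a_j\quad(j>m).
\end{equation}

Apply (A) to the function $\sqrt{\lambda-E}$, where $E$ is a finite branch point.
We get $A(E)\equiv(N+BM)/2$, where $M_j=1$ if $a_j$ goes round $E$, $N_j=1$ if
$b_j$ does, and the other entries are zero. Since $S_j\cap S_j'=\{E_{2j-1}\}$, the
odd ones among these half-periods are the $A(E_{2j-1})$. With (K) this gives
\begin{equation}
\label{half}
A(0)\equiv(\epsilon'+B\epsilon)/2,\qquad K\equiv-K\equiv A(E_1+E_3+\dots+E_{2g-1}),
\end{equation}
where $\epsilon=e_1+\dots+e_m$ and $\epsilon'=e_{m+1}+\dots+e_g$. In particular,
modulo $1$ the $B$-coordinates of $K$ are $j/2$ for $j\le m$ and $1/2$ for $j>m$.

By (\ref{tau}) and the normalizations, the map
$\omega\mapsto\overline{\tau^*\omega}$ fixes $\omega_0$ and $\omega_\infty$ and
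changes the sign of each $\omega_j$. Hence $U$ and $V$ are real,
$A(\tau P)\equiv-\overline{A(P)}$, and $-\bar B=B+\mathrm{diag}(\epsilon')$. As
$(2g-2)\infty$ is a canonical divisor, admissibility means that
$A(D)-\overline{A(D)}\equiv A(0)$. In terms of the $B$-coordinates $v$ of $A(D)$
this reads $\mathrm{diag}(\epsilon')v+2Bv\equiv(\epsilon'+B\epsilon)/2$, that is,
modulo $1$,
\begin{equation}
\label{type}
v_j=s_j/4\ \text{ with } s_j=\pm1\quad(j\le m),\qquad v_j=1/2\quad(j>m).
\end{equation}
The collection $s=(s_1,\dots,s_m)$ is the {\bf topological type} of $D$. The point
$z(x,t)$ moves on the {\bf real torus} $T_s$, the image of $-A(D)-K+\bR^g$ in the
Jacobian. The {\bf basic charges} are the winding numbers
\begin{equation}
\label{basic}
n_j=\frac1{2\pi i}\int_{T=0}^{T=1}d\log F\bigl(-A(D)-K-Te_j\bigr).
\end{equation}
We shall see in (\ref{main}) that $F$ is finite and nonzero on $T_s$.

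\section{The Zero-free Tube}
\label{sec_tube}

Consider the convex set
\[
\cT=\{\xi+Bv\ :\ \xi,v\in\bR^g,\quad |v_j|\le1/4\ \ (j\le m),\quad v_j=0\ \ (j>m)\}.
\]

\begin{lemma}
\label{tube}
The function $\theta$ has no zeros on $\cT$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ vanishes at $\xi+Bv\in\cT$. By (R) and (\ref{half}), this
point is the Abel image of a divisor $D'+\infty-E_1-E_3-\dots-E_{2g-1}$ of degree
zero with $D'$ effective. Let $f\not\equiv0$ be the function given by (A). It
vanishes at $\infty$, and its only possible poles are simple ones at the
$E_{2j-1}$. Its multiplier $\chi(c)$ along any cycle $c$ has modulus one, so $|f|$
is single-valued. If $\tau c=-c$, then $c$ is homologous to a combination of
$a$-cycles by (\ref{tau}), and therefore
\begin{equation}
\label{chi}
\chi(c)=\exp\Bigl(-2\pi i\sum_{j\le m}v_j\,(c\circ b_j)\Bigr).
\end{equation}

Let $I=I_1\cup\dots\cup I_m$. The part of $\Gamma$ over $\bP^1\setminus I$ is the
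connected surface $\Gamma'=\Gamma\setminus(b_1\cup\dots\cup b_m)$. Fix a germ of
$f$ at $\infty$, and let $f(\gamma)$ denote the value obtained by continuing it
along a path $\gamma$. For a path $\gamma$ in $\Gamma'$ from $\infty$ to $P$, put
\[
h(P)=f(\gamma)\,\overline{f(\tau\gamma)}.
\]
Adding a loop $c\subset\Gamma'$ to $\gamma$ multiplies this product by
$\chi(c-\tau c)$, which is $1$ by (\ref{chi}). Thus $h$ is a single-valued
meromorphic function on $\Gamma'$, and $h(\tau P)=\overline{h(P)}$.

If $\gamma$ ends at a fixed point of $\tau$, then $\gamma-\tau\gamma$ is a cycle
to which (\ref{chi}) applies, and the product equals
$\chi(\gamma-\tau\gamma)|f|^2$. For an endpoint over the positive axis this cycle
lies in $\Gamma'$. For an endpoint on $b_j$, $j\le m$, approached from $\Gamma'$,
the cycle crosses $b_j$ once, because $\tau$ exchanges the two sides of $b_j$,
and otherwise it lies in $\Gamma'$. Hence
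\begin{equation}
\label{signs}
h=|f|^2\ \text{ over }(0,\infty),\qquad
\Re h=\cos(2\pi v_j)\,|f|^2\ge0\ \text{ on both sides of }b_j.
\end{equation}

Now sum over the sheets, and set
\[
G(\lambda)=\rho(\lambda)\bigl[h(\lambda,\mu)+h(\lambda,-\mu)\bigr],\qquad
\rho(\lambda)=\prod_{j=1}^m\sqrt{\frac{\lambda-E_{2j-1}}{\lambda-E_{2j}}},
\]
with principal square roots. The factor $\rho$ is holomorphic on
$\bP^1\setminus I$, positive on $\bR\setminus I$, and equal to $i|\rho|$ on the
upper side of $I$. So $G$ is holomorphic on $\bP^1\setminus I$ except perhaps at
the non-real $E_k$, with $G(\infty)=0$ and $G(\bar\lambda)=\overline{G(\lambda)}$.
By (\ref{signs}), $\Im G(y+i0)\ge0$ at interior points $y$ of $I$.

Near every $E_k$ we have $G=O(|\lambda-E_k|^{-1/2})$. Indeed,
$|h(P)|=|f(P)|\,|f(\tau P)|$, and each of the two factors obeys this bound. At a
non-real $E_k$ at most one of them is unbounded. At a real $E_{2j-1}$ both may
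be, but the zero of $\rho$ compensates for one. At a real $E_{2j}$ only $\rho$ is
unbounded. Thus the non-real singularities are removable, and the contour in
Cauchy's formula can be shrunk onto $I$:
\[
G(\lambda)=\frac1\pi\int_I\frac{\Im G(y+i0)}{y-\lambda}\,dy\ \le\ 0
\qquad\text{for }\lambda>0.
\]
(If $m=0$, this says $G=0$, by Liouville's theorem.) But for $\lambda>0$ we have
$G=\rho\,\bigl(|f(\lambda,\mu)|^2+|f(\lambda,-\mu)|^2\bigr)$ by (\ref{signs}). So
$f$ vanishes over the whole positive axis, a contradiction.
\end{proof}

\section{Calculation of Topological Charge}
\label{calc}

Since $\cT$ is convex, Lemma~\ref{tube} gives a continuous function $L$ on $\cT$
with $\theta=e^L$. The differences $L(-z)-L(z)$ and $L(z+e_j)-L(z)$ take values in
$2\pi i\bZ$, so they are constant. The first vanishes at $z=0$, and therefore the
second vanishes at $z=-e_j/2$. Hence $L$ is $\bZ^g$-periodic.

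Define $\sigma\in\bZ^g$ by $\sigma_j=(-1)^{j-1}s_j$ for $j\le m$ and $\sigma_j=0$
for $j>m$. By (\ref{half}) and (\ref{type}), the $B$-coordinates of $-A(D)-K$
modulo $1$ are $-s_j/4-j/2$ for $j\le m$ and $0$ for $j>m$. In both cases they
equal $\sigma_j/4$ modulo $1$. Thus
\[
z(x,t)\equiv\xi(x,t)+B\sigma/4,\qquad
\xi(x,t)=\xi_0+x(V-U)/4-t(U+V)/4\in\bR^g.
\]
As in \cite{GK}, we adapt the representative of $A(0)$ to the torus, taking
$\Delta=(\epsilon'+B\sigma)/2$. By (\ref{rule}), $\theta(z+\Delta)$ is a constant
multiple of $e^{-2\pi i\sigma^tz}\,\theta(z-\Delta)$. For $z=\xi+B\sigma/4$ with
$\xi$ real, both $z$ and $z-\Delta=\xi-\epsilon'/2-B\sigma/4$ lie in $\cT$. So
(\ref{solution}) becomes
\begin{equation}
\label{main}
F(\xi+B\sigma/4)=C\exp\bigl(-2\pi i\,\sigma^t\xi+\Phi(\xi)\bigr),\qquad
\Phi(\xi)=2L(z-\Delta)-2L(z),
\end{equation}
with a constant $C\ne0$. The function $\Phi$ is continuous and $\bZ^g$-periodic,
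hence bounded. Substituting (\ref{main}) in (\ref{basic}) gives $n_j=\sigma_j$.
Moreover, $u$ is defined for all real $x,t$, and
\[
u(x,t)=-2\pi\,\sigma^t\xi(x,t)-i\,\Phi(\xi(x,t))+\mathrm{const}.
\]
So the limit (\ref{density}) exists and equals $\sigma^t(U-V)/4$. This proves the
theorem of Grinevich and Kaipa:

\begin{theorem}
Let $u(x,t)$ be the real finite-gap SG solution with spectral data $(\Gamma,D)$,
where $D$ is admissible of topological type $s$. Then its density of topological
charge and its basic charges are
\[
\bar n=\sum_{j=1}^g(U_j-V_j)\,n_j/4,\qquad
n_j=\begin{cases}(-1)^{j-1}s_j,&1\le j\le m,\\ 0,&m<j\le g.\end{cases}
\]
\end{theorem}

\noindent{\it Remarks}
\begin{enumerate}
\item The $2^m$ real tori correspond to the vertices $v=\sigma/4$ of the cube in
the definition of $\cT$. Cherednik's theorem that real solutions are
non-singular is therefore the case of Lemma~\ref{tube} in which $v$ is a vertex.
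The rest of the cube joins these tori to one another without meeting a zero of
$\theta$, and this replaces the deformation of the curve in \cite{GK}.
\item The bound $|v_j|\le1/4$ enters Lemma~\ref{tube} only through the inequality
$\cos(2\pi v_j)\ge0$ in (\ref{signs}). The alternating sign in the theorem comes
only from the $B$-coordinates $j/2$ of $K$.
\end{enumerate}

\end{document}
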